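\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\def\endpf{\hfill$\Box$\medskip}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\ov}{\overline}
\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{\bf Optimal Embeddings of Real-Algebraic Hypersurfaces into Hyperquadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A basic way to study a class of geometric objects is to realize its members inside a standard model, and then to ask how small the model can be. For Levi non-degenerate real hypersurfaces, the flat models of the Chern-Moser theory [CM] are the hyperquadrics
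$$\HH(A,B)=\{[Z]\in\PP^{A+B-1}:\langle Z,Z\rangle=0\},\qquad
\langle Z,W\rangle=\sum_{j\le A}Z_j\ov{W_j}-\sum_{j>A}Z_j\ov{W_j}.$$
The {\it signature} of $\HH(A,B)$ is $\min(A,B)-1$, and signature zero gives the spheres. Real-analytic hypersurfaces need not embed into any of these models; see Forstneri\v c [Fo1] and Faran [Fa] for spheres, and Zaitsev [Za2] for hyperquadrics. On the other hand, Webster [We] showed that a Levi non-degenerate real-algebraic hypersurface always does. His construction is simple. For a real polynomial $\rho$ on $\CC^n$, put $M_\rho=\{\rho=0,\ d\rho\ne0\}$ and write
$$\rho=|f_1|^2+\cdots+|f_a|^2-|g_1|^2-\cdots-|g_b|^2$$
with linearly independent holomorphic polynomials $f_1,\dots,g_b$. The pair $(a,b)$ is the {\it inertia} of $\rho$, and the {\it Webster map} $[f:g]$ sends $M_\rho$ into $\HH(a,b)$. The signature of this target grows with the degree, even when $M_\rho$ is strongly pseudoconvex.

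\begin{question}\label{q}
Into which hyperquadrics can a real-algebraic hypersurface of $\CC^n$ be embedded? In particular, if the dimension of the target is unrestricted, can its signature be bounded in terms of $n$?
\end{question}

The strongest hope was that the signature of the hypersurface itself would suffice. For positive signature, Huang-Zhang [HZh] found an obstruction in the Chern-Moser-Weyl tensor, and Huang-Zaitsev [HZa] used it to give compact counter-examples. For signature zero, Huang-Xiao [HX], building on Huang-Li-Xiao [HLX], found compact strongly pseudoconvex algebraic hypersurfaces that embed into no sphere. Their examples do embed into a hyperquadric of signature one. In another direction, Kossovskiy-Xiao [KX] showed that a generic algebraic hypersurface of high degree does not embed into hyperquadrics of a prescribed dimension. These results exclude either one value of the signature or a bounded range of dimensions. To our knowledge, it was not known whether one additional unit of signature is always enough.

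We show that no bound exists, and that for almost every algebraic hypersurface Webster's construction is essentially the best possible. Throughout the paper $n\ge2$. By a {\it non-trivial map} of an open piece of $M$ into $\HH(A,B)$ we mean a holomorphic map $F:U\to\PP^{A+B-1}$, with $U$ a connected open set meeting $M$, such that $F(U\cap M)\subset\HH(A,B)$ and $F(U)\not\subset\HH(A,B)$. Every CR transversal map is non-trivial. (See [HZZ] for recent work on the converse.) A property holds for a {\it very general} polynomial if it holds outside a countable union of proper algebraic subsets of the space of coefficients, and hence almost everywhere. Put
$$D_j=\binom{n+j}{n}.$$

\begin{theorem}\label{main}
Let $d\ge2$, $m=\lfloor d/2\rfloor$ and $m'=\lfloor(d-1)/2\rfloor$. Let $\rho$ be a very general real polynomial of degree $d$ on $\CC^n$ with $M_\rho\neq\emptyset$. If an open piece of $M_\rho$ admits a non-trivial map into $\HH(A,B)$, then
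\begin{equation}\label{bounds}
\min(A,B)\ge D_{m'},\qquad A+B\ge D_m+D_{m'}.
\end{equation}
The Webster map is a CR transversal embedding of $M_\rho$ which attains the second bound. Moreover:

(i) If $d$ is odd, its target is $\HH(D_m,D_m)$. Thus $M_\rho$ embeds transversally into a given hyperquadric, locally or globally, if and only if that hyperquadric has signature at least $D_m-1$.

(ii) If $d$ is even, its target is $\HH(D_{m-1}+a_0,D_{m-1}+b_0)$, where $(a_0,b_0)$ is the inertia of the part of $\rho$ of bidegree $(m,m)$. If that part is a definite Hermitian form, the first bound is attained as well.
\end{theorem}

In all cases the least signature is $d^n/(2^nn!)+O(d^{n-1})$. For instance, almost every small perturbation of degree $2m$ of the equation $|z|^{2m}=1$ defines a compact strongly convex hypersurface whose least signature is exactly $D_{m-1}-1$. When $d$ is even and the middle part is indefinite, we determine the least dimension exactly, but the least signature only up to the error $\min(a_0,b_0)$.

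Two further results concern compact hypersurfaces. In Section 5 we give, for each $\ell\ge1$, an explicit strongly convex algebraic hypersurface whose least signature is exactly $\ell$. In Section 6 we show that every compact real hypersurface of $\PP^n$ can be approximated by algebraic ones that need an arbitrarily large signature, and that keep this property under all small perturbations of their bihomogeneous equations. This extends the non-embeddability theorems of both [HZa] and [HX] to targets of any fixed signature.

The proofs share a first step, carried out in Section 3: a local map into $\HH(A,B)$ produces a nonzero polynomial multiple of $\rho$ of inertia at most $(A,B)$. The degree of this multiple is not under control. In Section 4 we bound its inertia from below by the ranks of certain blocks of its leading form. Ranks, unlike inertia, can be estimated by a complex degeneration of $\rho$. In Section 6 we use instead the intersections of the hypersurface with its Segre varieties.

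\section{Rank and inertia of a polynomial}

We write polynomials as $h(z,\xi)=\sum h_{\alpha\beta}z^\alpha\xi^\beta$ with $z,\xi\in\CC^n$, and put $z\cdot\xi=\sum z_j\xi_j$. We call $h$ real if the matrix $(h_{\alpha\beta})$ is Hermitian, and then identify it with the function $h(z,\ov z)$. Its inertia is the pair formed by the numbers of positive and negative eigenvalues of this matrix. Pairs are compared componentwise. In each space of polynomials used below, the real polynomials form a real form. A proper complex algebraic subset therefore meets them in a proper real-algebraic subset.

The rank of a holomorphic function $h$ on a product of two domains is the dimension of the span of the functions $h(\cdot,\xi)$. It equals the rank of the matrix of Taylor coefficients at any point. We will use the following elementary facts.

(a) The rank is unchanged by separate changes of coordinates in $z$ and in $\xi$, and by multiplication by a nonzero product $f(z)g(\xi)$.

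(b) A real polynomial has inertia at most $(A,B)$ if and only if it equals $\langle u,u\rangle$ for a polynomial map $u:\CC^n\to\CC^{A+B}$. Hence restriction to a complex affine subspace does not increase the inertia.

(c) Rank and inertia do not increase in a coefficientwise limit. In particular, they do not increase when we give weights to the variables (the same to $z_j$ and $\xi_j$) and pass to the part of highest or lowest weight, since that part is a limit of rescalings.

Suppose that $h$ is homogeneous of degree $e$ in $(z,\xi)$. Let $h_j$ be its part of degree $j$ in $\xi$, which we call its $j$-th {\it block}, and set
$$R^-(h)=\sum_{j<e/2}\rank h_j,\qquad R^+(h)=\sum_{j>e/2}\rank h_j.$$

\begin{lemma}\label{blocks}
We have $\rank h=\sum_j\rank h_j$. If $h$ is real, then $R^-(h)=R^+(h)$, and both entries of the inertia of $h$ are at least this number.
\end{lemma}

{\it Proof}: Different blocks occupy disjoint sets of rows and of columns. If $h$ is real and $j<e/2$, the matrix of $h_j+h_{e-j}$ is an orthogonal summand of the form $\left(\begin{smallmatrix}0&C\\ C^*&0\end{smallmatrix}\right)$. Its inertia is $(\rank C,\rank C)$. \endpf

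The next lemma is, up to a change of variables, a theorem of D'Angelo-Lebl [DL], which extends a lemma of Huang [Hu]. We include a proof of the form that we need.

\begin{lemma}\label{power}
Let $\tau=z_1^2+z\cdot\xi$. A nonzero polynomial $h$ divisible by $\tau^k$ has rank at least $D_k$.
\end{lemma}

{\it Proof}: The polynomial $\tau$ is irreducible. Write $h=\tau^{l}q$ with $l\ge k$ and $q$ not divisible by $\tau$, and choose a point where $\tau=0$ and $z_1q\ne0$. Near this point $y=z/z_1^2$ is a coordinate system, and $\tau=z_1^2(1+y\cdot\xi)$.

The function $1+y\cdot\xi$ is the pairing of the vector $(1,y)$ with the covector $(1,\xi)$, and it vanishes at our point. Choose a basis $e_0,\dots,e_n$ of $\CC^{n+1}$ for which, at this point, the vector is $e_0$ and the covector is $e_n^*$. Nearby they are proportional to $e_0+\sum x_je_j$ and $e_n^*+\eta_ne_0^*+\sum_{j<n}\eta_je_j^*$, whose pairing is
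$$\sigma=x_n+\eta_n+\sum_{j<n}x_j\eta_j.$$
In the coordinates $(x,\eta)$, the function $h$ is $\sigma^l$ times a unit. Give $x_n,\eta_n$ weight two and the other variables weight one. By (c) and (a),
$$\rank h\ge\rank\sigma^l=\rank(1+y\cdot\xi)^l=D_l\ge D_k.$$
Here the last equality holds because $(1+y\cdot\xi)^l$ has a diagonal matrix with $D_l$ nonzero entries. \endpf

\section{From local maps to polynomial multiples}

A local map into a hyperquadric of positive signature need not be rational, because one can add the same arbitrary function to its positive and to its negative components. We show that it can nevertheless be replaced by a rational map with the same target. For spheres and a particular family of sources, rationality was proved in [HLX]. The twofold reflection used below goes back to Forstneri\v c [Fo2] and Zaitsev [Za1].

Let $\rho$ be a real polynomial. Consider the rational map $\lambda(\xi)=[\rho(\cdot,\xi)]$ from $\CC^n$ to the projectivized space of polynomials in $z$ of degree at most $\deg\rho$. Let $X$ be the closure of its image. It is an irreducible projective variety, whose points are the equations of the Segre varieties $Q_w=\{z:\rho(z,\ov w)=0\}$ and their limits. We call $\rho$ {\it admissible} if it is irreducible in $\CC[z,\xi]$, if $\dim X=n$, and if there is a point $p\in\CC^n$ such that
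\begin{equation}\label{jet}
(P(p),dP(p))\ne0\quad\hbox{for all }[P]\in X.
\end{equation}
Condition (\ref{jet}) is equivalent to an estimate
\begin{equation}\label{est}
\|\rho(\cdot,\xi)\|\le C\big(|\rho(p,\xi)|+|d_z\rho(p,\xi)|\big),\qquad\xi\in\CC^n,
\end{equation}
where the norm is that of the vector of coefficients.

\begin{theorem}\label{rat}
Let $\rho$ be admissible. If an open piece of $M_\rho$ admits a non-trivial map into $\HH(A,B)$, then $\rho$ divides a nonzero real polynomial of inertia at most $(A,B)$.
\end{theorem}

\begin{lemma}\label{span}
Let $\rho$ be admissible and let $p\in M_\rho$ satisfy (\ref{jet}). Let $\mathcal B$ be a sufficiently small ball centered at $p$. Then $Q_w\cap\mathcal B$ is a nonempty connected manifold for $w$ near $p$. For any holomorphic maps $v_1,\dots,v_r:\mathcal B\to\CC^L$, the space
$$\operatorname{span}\{v_i(z):\ z\in Q_w\cap\mathcal B,\ 1\le i\le r\}$$
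agrees, for generic $w$ near $p$, with a rational function of $\ov w$ with values in a Grassmannian.
\end{lemma}

{\it Proof of Lemma \ref{span}}: By (\ref{jet}), the map
$$\pi:X\to\PP^n,\qquad\pi([P])=[P(p):dP(p)],$$
is a linear projection from a center disjoint from $X$. It is therefore finite and surjective. For $\delta>0$ let
$$\Omega'=\{[x_0:x']:|x_0|<\delta|x'|\},\qquad\Omega=\pi^{-1}(\Omega').$$

We first show that every meromorphic function $\phi$ on $\Omega$ is the restriction of a rational function on $X$. Choose a rational function $g$ on $X$ which separates the points of a generic fiber of $\pi$. The traces
$$t_i(x)=\sum_{\pi(y)=x}\phi(y)g(y)^i,\qquad0\le i<\deg\pi,$$
are meromorphic on $\Omega'$. The complement of $\Omega'$ is a closed ball in the affine chart $x_0\ne0$. Since $n\ge2$, Levi's extension theorem extends each $t_i$ meromorphically to $\PP^n$, so $t_i$ is rational. The trace form of the extension $\CC(X)/\CC(\PP^n)$ is non-degenerate. Hence some $\widetilde\phi\in\CC(X)$ has the same traces $t_i$. The Vandermonde determinant shows that $\phi=\widetilde\phi$ on generic fibers, as claimed.

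Now let $\mathcal B$ have radius $\epsilon$ and take $\delta=\epsilon^2$. Normalize $[P]\in\Omega$ by $|dP(p)|=1$. By (\ref{jet}) these polynomials are bounded, and so
$$\epsilon^{-1}P(p+\epsilon\zeta)=dP(p)\zeta+O(\epsilon)$$
uniformly in $P$ and in $|\zeta|\le2$. For small $\epsilon$, the set $\Sigma_P=\{z\in\mathcal B:P(z)=0\}$ is thus a small perturbation of a central hyperplane section of $\mathcal B$. In particular it is a nonempty connected manifold.

Let $S(P)$ be the span of the sets $v_i(\Sigma_P)$. Locally in $P$, the implicit function theorem parametrizes a piece of $\Sigma_P$ holomorphically in $P$. By connectedness, $S(P)$ is spanned by the Taylor coefficients of the $v_i$ along this piece, and these coefficients are holomorphic in $P$. Hence, on each irreducible component of $\Omega$, the map $S$ agrees off a proper analytic subset with a meromorphic map into a Grassmannian. Apply the previous paragraph to the ratios of its Pl\"ucker coordinates, extended by zero to any other components. It follows that this map is rational. Finally, $\lambda$ is holomorphic near $\ov p$, has generic rank $n$, and satisfies $\lambda(\ov p)\in\Omega$. Composing with $\lambda$ proves the lemma. \endpf

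{\it Proof of Theorem \ref{rat}}: Since $X$ is projective, the points $p$ at which (\ref{jet}) fails form a complex algebraic subset of $\CC^n$. This subset is proper, so we may choose $p$ in the given piece of $M_\rho$ satisfying (\ref{jet}). Lift the map near $p$ to a holomorphic map $v$ into $\CC^{A+B}$. By non-triviality and real-analyticity, $\langle v,v\rangle\not\equiv0$ near $p$.

Let $\Gamma$ be the germ at $(p,p)$ of $\{(z,w):\rho(z,\ov w)=0\}$. It is a manifold, it is symmetric in $z$ and $w$, and both of its projections are submersions. Complexification gives $\langle v(z),v(w)\rangle=0$ on $\Gamma$.

Put $\Sigma_w=Q_w\cap\mathcal B$ and $E(w)=v(\Sigma_w)^\perp$, where the complement is taken with respect to $\langle\ ,\ \rangle$. As $\Sigma_w$ is connected, $v(w)\in E(w)$ for $w$ near $p$. By Lemma \ref{span}, $E(w)$ is generically a rational function of $w$. So there are polynomial maps $e_1,\dots,e_r$ whose values form a basis of $E(w)$ for generic $w$. By continuity, $\langle v(z),e_i(w)\rangle=0$ on all of $\Gamma$. By symmetry, $\langle e_i(z),v(w)\rangle=0$ on $\Gamma$ as well. Therefore the spaces
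$$E'(w)=\big(v(\Sigma_w)\cup e_1(\Sigma_w)\cup\cdots\cup e_r(\Sigma_w)\big)^\perp$$
satisfy $v(w)\in E'(w)\subset E(w)$.

A second application of Lemma \ref{span} gives polynomial maps $u_1,\dots,u_s$ whose values form a basis of $E'(w)$ for generic $w$. Choose such a point $w_0$ with $\langle v(w_0),v(w_0)\rangle\ne0$, and a constant linear combination $u$ of the $u_i$ with $u(w_0)=v(w_0)$. Then $h=\langle u,u\rangle$ is a nonzero real polynomial of inertia at most $(A,B)$.

At a generic point $(z,w)\in\Gamma$, the vector $u(z)$ lies in the span of the $e_i(z)$, while $u(w)\in E'(w)$ is orthogonal to that span. Thus $h(z,\ov w)=0$ on $\Gamma$. Since $\rho$ is irreducible, it divides $h$. \endpf

We next check that admissibility is the typical situation.

\begin{proposition}\label{adm}
(I) Let $\rho$ be real and of degree $k\ge1$ in $\xi$. Suppose that for some $p$ the $n+1$ polynomials $\rho(p,\cdot),\rho_{z_1}(p,\cdot),\dots,\rho_{z_n}(p,\cdot)$, homogenized to degree $k$, have no common zero in $\PP^n$. Then $\rho$ is admissible. Among the real polynomials of degree at most $k$ in each of $z$ and $\xi$, this hypothesis holds outside a proper algebraic subset.

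(II) Among the real polynomials of total degree at most $d$, where $d\ge2$, all those outside a proper algebraic subset are admissible. They may also be assumed to have the following two properties: each block of the leading form has maximal rank, and the span of the polynomials $\rho(\cdot,\xi)$ contains $1,z_1,\dots,z_n$.
\end{proposition}

{\it Proof}: (I) The expression in parentheses in (\ref{est}) is at least $c(1+|\xi|)^k$ with $c>0$, so (\ref{est}) holds. The map $\pi\circ\lambda$ is a non-constant morphism of $\PP^n$ to itself, so $\dim X=n$.

Suppose that $\rho=\rho_1\rho_2$ with non-constant factors. If both involve $\xi$, then the homogenizations of $\rho_1(p,\cdot)$ and $\rho_2(p,\cdot)$ have a common zero in $\PP^n$, because $n\ge2$. All our $n+1$ forms vanish there. If $\rho_1$ depends only on $z$, then by reality $\ov{\rho_1}(\xi)$ divides $\rho$, and its zeros are common zeros. Both cases contradict the hypothesis.

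For the last assertion, take $p=0$. In the complexified space of coefficients the $n+1$ forms are arbitrary, so their resultant is not identically zero.

(II) A generic polynomial in $2n$ variables is irreducible, and the blocks of its leading form have maximal rank. The coefficients of the monomials $\xi^\beta$ with $|\beta|\ge d-1$ then span the affine functions of $z$. By symmetry, the coefficients of $\rho(\cdot,\xi)$ determine $[1:\xi]$ linearly. Hence $\lambda$ is injective and $\dim X=n$.

Generically, the $n+1$ polynomials $\rho(0,\cdot),\rho_{z_j}(0,\cdot)$ have no common zero in $\CC^n$, and the parts of degree $d-1$ of the last $n$ of them have no common zero except the origin. The first condition gives (\ref{est}) on bounded sets, with $p=0$. The second gives $|d_z\rho(0,\xi)|\ge c|\xi|^{d-1}$ for large $\xi$. Since the coefficients of $z^\alpha$ with $|\alpha|\ge2$ are $O(|\xi|^{d-2})$, the estimate (\ref{est}) holds everywhere. \endpf

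\section{Optimality of the Webster embedding for a very general hypersurface}

We keep the notation of Theorem \ref{main}. Note that $m+m'=d-1$. Let $\mathcal P_d$ be the complex vector space of homogeneous polynomials of degree $d$ in $(z,\xi)$. The following estimate holds for multiples of every degree.

\begin{proposition}\label{key}
For a very general $P\in\mathcal P_d$, every nonzero homogeneous multiple $h$ of $P$ satisfies
\begin{equation}\label{ranks}
\max\big(R^-(h),R^+(h)\big)\ge D_{m'},\qquad\rank h\ge D_m+D_{m'}.
\end{equation}
\end{proposition}

{\it Proof of Proposition \ref{key}}: Fix $s\ge0$. The pairs $(P,[q])\in\mathcal P_d\times\PP(\mathcal P_s)$ for which $h=qP$ violates (\ref{ranks}) form a closed algebraic set. Its projection $Z_s\subset\mathcal P_d$ is therefore algebraic, and it suffices to show that $Z_s\ne\mathcal P_d$ for each $s$. We will show that
$$P_t=z_1^{d-2m'}(tz_1^2+z\cdot\xi)^{m'}+\xi_1^{d-2m}(t\xi_1^2+z\cdot\xi)^{m}$$
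does not belong to $Z_s$ for small $t>0$.

This family has two different rescaled limits. With $\tau=z_1^2+z\cdot\xi$ and $\widetilde\tau=\xi_1^2+z\cdot\xi$, we have, as $t\to0$,
\begin{align*}
t^{-m'}P_t(z,t\xi)&\longrightarrow P^-:=z_1^{d-2m'}\tau^{m'},\\
t^{-m}P_t(tz,\xi)&\longrightarrow P^+:=\xi_1^{d-2m}\widetilde\tau^{\,m}.
\end{align*}
The nonzero blocks of $P^-$ have index at most $m'$. Those of $P^+$ have index at least $d-m=m'+1$.

Suppose that, along a sequence $t\to0$, there are nonzero $q_t\in\mathcal P_s$ such that $h_t=q_tP_t$ violates (\ref{ranks}). Passing to a subsequence, we may assume that the rank $r_j$ of the $j$-th block of $h_t$ is independent of $t$. We may also assume that $q_t(z,t\xi)$ and $q_t(tz,\xi)$, divided by their norms, converge to nonzero polynomials $q^-$ and $q^+$.

Let $i$ be the largest index of a nonzero block of $q^-$, and let $i'$ be the index of any nonzero block of $q^+$. For small $t$, the blocks $q_{t,i}$ and $q_{t,i'}$ of $q_t$ are nonzero and satisfy
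$$t^{i'}\|q_{t,i'}\|\le Ct^{i}\|q_{t,i}\|,\qquad t^{s-i}\|q_{t,i}\|\le Ct^{s-i'}\|q_{t,i'}\|.$$
Multiplying these inequalities gives $t^{2(i'-i)}\le C^2$. Hence $i'\ge i$. Put $c=i+m'$. Then all nonzero blocks of $q^-P^-$ have index at most $c$, and all those of $q^+P^+$ have index greater than $c$.

The $j$-th block of $q^\pm P^\pm$ is a limit of scalar multiples of the $j$-th block of $h_t$, so its rank is at most $r_j$. We apply Lemma \ref{power} to $q^-P^-$ and, with $z$ and $\xi$ interchanged, to $q^+P^+$. Together with Lemma \ref{blocks}, this gives
$$\sum_{j\le c}r_j\ge D_{m'},\qquad\sum_{j>c}r_j\ge D_m.$$
Thus $\rank h_t\ge D_m+D_{m'}$. If $c<(d+s)/2$, then $R^-(h_t)\ge D_{m'}$. Otherwise $R^+(h_t)\ge D_m\ge D_{m'}$. So $h_t$ satisfies (\ref{ranks}), which is a contradiction. \endpf

{\it Proof of Theorem \ref{main}}: Let $\rho$ be as in Proposition \ref{adm} (II), and let its leading form $P$ be as in Proposition \ref{key}. These conditions hold for a very general real $\rho$.

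Suppose that a piece of $M_\rho$ admits a non-trivial map into $\HH(A,B)$. By Theorem \ref{rat}, $\rho$ has a nonzero real multiple of inertia at most $(A,B)$. The leading form $h$ of this multiple is real and divisible by $P$. By (c), it also has inertia at most $(A,B)$. Lemma \ref{blocks} and Proposition \ref{key} now give
$$\min(A,B)\ge R^-(h)=R^+(h)\ge D_{m'},\qquad A+B\ge\rank h\ge D_m+D_{m'}.$$

It remains to describe the Webster map. Every monomial of $\rho$ has degree at most $m$ in $z$ or degree at most $m'$ in $\xi$. Hence $\rank\rho\le D_m+D_{m'}$. The blocks of $P$ have maximal rank. So $P$ has inertia $(D_m,D_m)$ if $d$ is odd. If $d$ is even, it has inertia $(D_{m-1}+a_0,D_{m-1}+b_0)$, where $a_0+b_0=D_m-D_{m-1}$. In both cases $\rank P=D_m+D_{m'}$, and (c) shows that $\rho$ has the same inertia as $P$.

The components of $(f,g)$ span the same space as the polynomials $\rho(\cdot,\xi)$, and this space contains $1,z_1,\dots,z_n$. Thus $[f:g]$ is an embedding of $\CC^n$. It pulls the equation of the hyperquadric back to $\rho$, so it is CR transversal along $M_\rho$. Finally, $\HH(a,b)$ is a transversal linear section of $\HH(A,B)$ whenever $(a,b)\le(A,B)$. This proves (i) and (ii). \endpf

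\section{Compact strongly convex hypersurfaces with a prescribed least signature}

Theorem \ref{main} says nothing about a particular polynomial, and it produces only certain values of the signature. The following examples show that every value occurs arbitrarily close to the unit sphere. In this section $(z,w)\in\CC^{n-1}\times\CC$ are the coordinates of $\CC^n$.

\begin{theorem}\label{explicit}
Let $\ell\ge1$ and $\epsilon>0$. The compact strongly convex hypersurface
$$M_{\ell,\epsilon}=\Big\{|z|^2+|w|^2+\epsilon\Big(\sum_{j=1}^{n-1}|z_j|^{4\ell+4}+(\Re w)^{2\ell+2}\Big)=1\Big\}$$
embeds CR transversally into $\HH(\ell+2n,\ell+1)$, which has signature $\ell$. No open piece of it admits a non-trivial map into a hyperquadric of signature less than $\ell$, of any dimension.
\end{theorem}

{\it Proof of Theorem \ref{explicit}}: Put $k=\ell+1\ge2$. With $(\xi,\omega)$ in place of $(\ov z,\ov w)$, the defining polynomial is
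$$\rho=\sum_j\big(z_j\xi_j+\epsilon(z_j\xi_j)^{2k}\big)+\psi(w,\omega)-1,\qquad\psi=w\omega+\epsilon\Big(\frac{w+\omega}2\Big)^{2k}.$$
As a real function it has a positive definite Hessian and is negative at the origin. So $M_{\ell,\epsilon}$ is smooth, compact and strongly convex.

The matrix of $\psi-1$ has size $2k+1$, and its leading form has inertia $(k+1,k)$. Hence $\psi-1$ has this inertia too, and $\rho$ has inertia $(k+2n-1,k)$. The span of the components of the Webster map contains $1,z_j,w$. This gives the embedding.

We next check the hypothesis of Proposition \ref{adm} (I), with degree $2k$. Fix $(z,w)$ with all $z_j\ne0$. At infinity, the equations $\rho_{z_j}=0$ give $\xi=0$, and then $\rho=0$ gives $\omega=0$. So there is no common zero at infinity. At a finite common zero, the equation $\rho_{z_j}=0$ forces $z_j\xi_j$ into a fixed finite set. Then $\rho=0$ forces $\psi(w,\omega)$ into a fixed finite set. The curve $\psi_w=0$ is parametrized by $s=(w+\omega)/2$ as
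$$\omega=-\epsilon ks^{2k-1},\qquad w=2s+\epsilon ks^{2k-1},$$
and along it $\psi$ is a polynomial of degree $4k-2$ in $s$. A common zero can therefore occur for only finitely many $w$. Thus $\rho$ is admissible.

Suppose that a piece of $M_{\ell,\epsilon}$ has a non-trivial map into $\HH(A,B)$, and let $h$ be the multiple of $\rho$ given by Theorem \ref{rat}. Take the part of $h$ of highest degree in $(w,\omega)$, and restrict it to a generic line $z=\mathrm{const}$. We obtain a nonzero real homogeneous polynomial in $(w,\omega)$, divisible by $(w+\omega)^{2k}$, of inertia at most $(A,B)$.

By the Vandermonde determinant, a nonzero polynomial in one variable with a nonzero root of multiplicity at least $2k$ has at least $2k+1$ terms. Our polynomial therefore has at least $2k$ nonzero blocks other than the middle one. Lemma \ref{blocks} gives $\min(A,B)\ge k=\ell+1$. \endpf

\section{Stable non-embeddability of compact hypersurfaces into hyperquadrics of bounded signature}

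The obstructions in Sections 4 and 5 come from the behavior of $\rho$ at infinity. Those arguments do not survive a perturbation of $\rho$ among all bihomogeneous polynomials on $\CC^{n+1}$ of the same bidegree. We now give an obstruction that is located on the hypersurface and does survive.

Its origin is the observation of Huang-Xiao [HX] that a rational map into a sphere must be constant on $Q_p\cap M$ for $p\in M$; see also [DP] and [HZa]. For a target of positive signature there is no such pointwise conclusion. We show instead that the signature must be large when the sets $Q_p\cap M$ are well distributed.

\begin{theorem}\label{stable}
Let $\rho_0$ be a real bihomogeneous polynomial with nonempty zero set $M_0\subset\PP^n$, and assume that $d\rho_0\ne0$ along $M_0$. Let $\ell\ge0$. There are a bihomogeneous polynomial $\Pi$, positive on $\CC^{n+1}\setminus\{0\}$, a neighborhood $\mathcal U$ of $\Pi\rho_0$ among the real polynomials of the same bidegree, and a proper algebraic subset $\mathcal E$, with the following property. For $\rho\in\mathcal U\setminus\mathcal E$, no open piece of $\{\rho=0\}$ admits a non-trivial map into a hyperquadric of signature at most $\ell$, of any dimension.
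\end{theorem}

As $\rho\to\Pi\rho_0$, the zero set of $\rho$ converges smoothly to $M_0$. Taking for $M_0$ a hyperquadric, we get compact Levi non-degenerate examples of every Levi signature. Also, every compact smooth real hypersurface of $\PP^n$ has a global defining function. By the Weierstrass theorem it is a smooth limit of hypersurfaces $M_0$ as above. This gives the density statement of the introduction.

We first fix some notation. Let $I=(0,1)^{2n-1}$ and let $\mu$ be Lebesgue measure on $I$. For a finite real measure $\nu$ on $I\times I$, put
$$\|\nu\|_*=\sup\Big|\int\Phi(x)\cdot\Psi(y)\,d\nu(x,y)\Big|.$$
The supremum is over all $L$ and all Borel maps $\Phi,\Psi$ from $I$ to the closed unit ball of $\CC^L$. This quantity is at most the total variation of $\nu$.

\begin{proposition}\label{mix}
Let $\varphi:I\to\CC^n$ be a smooth embedding. Let $h$ be a nonzero real polynomial of inertia $(A,B)$ which vanishes on $\varphi(I)$. Let $\nu$ be a finite positive measure on $I\times I$ with absolutely continuous marginals, such that $h(\varphi(x),\ov{\varphi(y)})=0$ on its support. Then
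$$\frac1A+\frac1B\le4\,\|\mu\times\mu-\nu\|_*.$$
\end{proposition}

{\it Proof of Proposition \ref{mix}}: Write $h=\langle u,u\rangle$, where $u$ has linearly independent components, and put $v=u\circ\varphi=(f,g)\in\CC^A\times\CC^B$. A nonzero holomorphic polynomial vanishes only on a null subset of a real hypersurface. Hence $\gamma v\ne0$ almost everywhere for each nonzero matrix $\gamma$. Since $|f|=|g|$, we have in particular $A,B\ge1$.

We normalize $v$ by a barycenter argument, as in Douady-Earle [DE]. For $\gamma\in U(A,B)$, set
$$J(\gamma)=\int_I\log\frac{|\gamma v|}{|v|}\,d\mu.$$
By compactness there is $\delta>0$ such that each matrix $\gamma$ of operator norm one satisfies $|\gamma v|\ge\delta|v|$ on a set of measure $2/3$. For $\gamma\in U(A,B)$ we also have $\|\gamma^{-1}\|=\|\gamma\|$. Therefore
$$J(\gamma)\ge\tfrac23\log(\delta\|\gamma\|)-\tfrac13\log\|\gamma\|,$$
and $J$ attains its minimum. Replacing $u$ by $\gamma u$, we may assume that the minimum is at the identity. Differentiating in the directions $\left(\begin{smallmatrix}0&C\\ C^*&0\end{smallmatrix}\right)$ gives
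\begin{equation}\label{bary}
\int_I f_i\ov{g_j}\,|v|^{-2}\,d\mu=0\quad\hbox{for all }i,j.
\end{equation}

Let $V=\sqrt2\,v/|v|$. Its first $A$ components and its last $B$ components form two unit vectors. Put $K(x,y)=\langle V(x),V(y)\rangle$, and let $\varepsilon_i=\pm1$ be the signs of the Hermitian form. By (\ref{bary}) and the Cauchy-Schwarz inequality,
$$\iint|K|^2d\mu\,d\mu=\sum_{i,j}\varepsilon_i\varepsilon_j\Big|\int V_i\ov{V_j}\,d\mu\Big|^2\ge\sum_i\Big(\int|V_i|^2d\mu\Big)^2\ge\frac1A+\frac1B.$$
On the other hand, $\int|K|^2d\nu=0$. Finally, $|K(x,y)|^2=\Phi(x)\cdot\Psi(y)$, where $\Phi=(\varepsilon_i\varepsilon_jV_i\ov{V_j})$ and $\Psi=(\ov{V_i}V_j)$ both have norm $2$. The proposition follows. \endpf

To construct $\nu$, we need a continuity property of $\|\cdot\|_*$. Call a real-analytic submanifold $\Sigma\subset I\times I$ of codimension two a {\it sheet} if its two projections to $I$ are submersions, and the vector fields tangent to their fibers generate $T\Sigma$ under Lie brackets. The next lemma is a qualitative form of the smoothing property of Radon transforms. The method of iterating the operator is that of Christ-Nagel-Stein-Wainger [CNSW].

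\begin{lemma}\label{cont}
Let $\nu$ be a measure on a sheet $\Sigma$ with a continuous, compactly supported density $a$. Let $a_k$ be uniformly bounded densities, supported in a fixed compact subset of $\Sigma$, which converge to $a$ in $L^1$. Let $\iota_k$ be maps from a neighborhood of that set in $\Sigma$ to $I\times I$ which converge smoothly to the inclusion. If $\nu_k$ is the image of $a_k$ under $\iota_k$, then $\|\nu_k-\nu\|_*\to0$.
\end{lemma}

{\it Proof of Lemma \ref{cont}}: Using a partition of unity, we may work in an arbitrarily small neighborhood of a point $(x_0,y_0)\in\Sigma$. There $\Sigma$ has analytic parametrizations $(x,\gamma(x,t))$ and $(\gamma'(y,t),y)$, with $t$ near $0$ in $\RR^{2n-3}$. The measure $\nu$ is the kernel of an operator
$$T\Psi(x)=\int\Psi(\gamma(x,t))\,b(x,t)\,dt,$$
whose adjoint has the same form with $\gamma'$. Likewise $\nu_k$ is the kernel of an operator $T_k$. The parametrizations for $T_k$ and $T_k^*$ converge smoothly to those for $T$ and $T^*$, and their densities are bounded and converge in $L^1$. All these operators are bounded on $L^2$, since their kernels have bounded marginals.

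Let $s=\dim\Sigma$. Starting at $x$, put $y_1=\gamma(x,t_1)$, $x_1=\gamma'(y_1,t_2)$, $y_2=\gamma(x_1,t_3)$, and so on. This defines an analytic map
$$\Theta(x,t_1,\dots,t_{2s})=(x,x_s)$$
on a small cube around $(x_0,0)$. We claim that $\Theta$ is a submersion almost everywhere. We use Chow's theorem in the following form [Kr]. Given a bracket generating family of vector fields on an $s$-dimensional manifold, and a point, some composition of $s$ of their flows, applied to this point, has rank $s$ as a function of the times at arbitrarily small times. In our case each flow changes only $x$ or only $y$, so it can be realized by two consecutive steps of the chain. Hence $x_s$ has full rank in the $t_i$ at some point of the cube. The claim follows by analyticity.

Consider a product $T_{(1)}T_{(2)}^*\cdots T_{(2s-1)}T_{(2s)}^*$, where each $T_{(i)}$ is $T$ or $T_k$. Its kernel is the image of a density on the cube under a map $\Theta_k$, and $\Theta_k\to\Theta$ in $C^1$. The densities converge in $L^1$ to the density for $(TT^*)^s$, because each step of the chain is a submersion. The image measures then converge in total variation. Indeed, near a regular point of $\Theta$ this follows from the change of variables formula, and the critical set has neighborhoods of arbitrarily small measure.

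Put $S=T_k-T$. The expansion of $(SS^*)^s$ consists of such products, with signs that add up to zero. So the total variation $\eta_k$ of its kernel tends to zero. For $|\Phi|,|\Psi|\le1$, the spectral theorem and H\"older's inequality give
$$\Big|\int\Phi\cdot S\Psi\,d\mu\Big|^2\le(SS^*\Phi,\Phi)_{L^2}\le\big((SS^*)^s\Phi,\Phi\big)_{L^2}^{1/s}\le\eta_k^{1/s}.$$
This proves the lemma. \endpf

Fix a real-analytic embedding of a neighborhood of $\ov I$ into $M_0\cap\CC^n$, and identify $I$ with its image. We identify bihomogeneous polynomials with their restrictions to the affine chart.

\begin{lemma}\label{sheets}
Let $p\ne q$ be points of $I$. There is a family of positive bihomogeneous polynomials $P_c$, for small $c\in\CC$, such that near $(p,q)$ the sets $\{(x,y)\in I\times I:P_c(x,\ov y)=0\}$ are sheets and are the level sets of an analytic submersion $c(x,y)$.
\end{lemma}

{\it Proof of Lemma \ref{sheets}}: Choose affine coordinates $z$ centered at $p$ and $w$ centered at $q$, in which the tangent planes of $M_0$ are $\Im z_n=0$ and $\Im w_n=0$. Let
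$$\psi(z,\ov w)=z_1-\ov w_1+(z_n+iz_n^2)\ov w_n.$$
On the product of the two planes, write $z_n=u$, $w_n=v$ and $z_1=\alpha+i\beta$. Both projections of $\{\psi=0\}$ are submersions. Eliminate $w_1$. Then $\partial_v$ is tangent to the fibers of the first projection, and $Y=\partial_u-v(\partial_\alpha+2u\partial_\beta)$ is tangent to those of the second. We have
$$[\partial_v,Y]=-\partial_\alpha-2u\partial_\beta,\qquad[Y,[\partial_v,Y]]=-2\partial_\beta.$$
The directions of $z_j,w_j$ with $1<j<n$ are already tangent to the fibers. So the bracket condition holds. This is an open condition on $3$-jets. After a sufficiently large dilation of both coordinate systems, it therefore holds with $M_0$ in place of the planes.

Return to the original coordinates, and write $R^*(z,\xi)=\ov{R(\ov\xi,\ov z)}$. Choose a polynomial $R$ with the $3$-jet of $\psi$ at $(p,\ov q)$ and with zero $3$-jet at $(q,\ov p)$. Choose a polynomial $R_1$ with the values $1$ and $0$ at these two points. Let $G$ be a positive definite Hermitian form on $\CC^{n+1}$ for which $(1,p)$ and $(1,q)$ are orthogonal. For large $e\ge4$, regard
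$$P_c=R+R^*-cR_1-\ov cR_1^*+CG^e$$
as a polynomial of bidegree $(e,e)$. If $C$ is large, it is positive for $|c|\le1$. At $(p,\ov q)$ it has the value $-c$, and $P_0$ has the same $3$-jet as $\psi$. The implicit function theorem completes the proof. \endpf

{\it Proof of Theorem \ref{stable}}: Put $\eta=1/(16(\ell+1))$. Choose finitely many smooth functions $\chi_i\ge0$ on $I\times I$, each compactly supported in a neighborhood given by Lemma \ref{sheets}, with $\sum\chi_i\le1$ and $\iint\sum\chi_i>1-\eta$. By the coarea formula,
$$\chi_i\,\mu\times\mu=\int\nu_{i,c}\,dc,$$
where $\nu_{i,c}$ has a smooth, compactly supported density on a sheet contained in $\{P_{i,c}(x,\ov y)=0\}$.

By Lemma \ref{cont}, the map $c\mapsto\nu_{i,c}$ is continuous for $\|\cdot\|_*$. We may thus replace these integrals by fine Riemann sums. This gives positive bihomogeneous polynomials $P_1,\dots,P_N$, sheets $\Sigma_j\subset\{P_j(x,\ov y)=0\}$, and measures $\nu_j$ on $\Sigma_j$, such that
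$$\Big\|\mu\times\mu-\sum_j\nu_j\Big\|_*<2\eta.$$

A nonzero polynomial in $(x,\ov y)$ vanishes only on a null subset of $I\times I$. By Fubini's theorem, for almost every choice of the nodes of the Riemann sums, the function $(\rho_0\prod_{i\ne j}P_i)(x,\ov y)$ vanishes only on a null subset of $\Sigma_j$, for each $j$. Cut off $\nu_j$ near this closed null set, keeping the error below $3\eta$.

Let $\Pi=P_1\cdots P_N$. Along the support of each $\nu_j$, the map $(x,y)\mapsto(\Pi\rho_0)(x,\ov y)$ now vanishes and is a submersion to $\CC$. For $\rho$ near $\Pi\rho_0$, there are embeddings $\varphi_\rho:I\to\{\rho=0\}$ which converge smoothly to the inclusion as $\rho\to\Pi\rho_0$. By the implicit function theorem, the set
$$\Gamma_\rho=\big\{(x,y):\rho\big(\varphi_\rho(x),\ov{\varphi_\rho(y)}\big)=0\big\}$$
contains a small smooth deformation of $\Sigma_j$ near the support of $\nu_j$. Move each $\nu_j$ onto this deformation, and let $\nu_\rho$ be the sum of the resulting measures. By Lemma \ref{cont}, there is a neighborhood $\mathcal U$ of $\Pi\rho_0$ on which $\|\mu\times\mu-\nu_\rho\|_*<4\eta$.

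Let $\rho\in\mathcal U$, and let $(a,b)$ be the inertia of any nonzero real multiple of $\rho$. Proposition \ref{mix} gives
$$\frac1a+\frac1b<16\eta=\frac1{\ell+1}.$$
Hence $\min(a,b)>\ell+1$. By Proposition \ref{adm} (I), $\rho$ is admissible outside a proper algebraic subset $\mathcal E$. For such $\rho$, Theorem \ref{rat} excludes every non-trivial map into $\HH(A,B)$ with $\min(A,B)\le\ell+1$. \endpf

\end{document}
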